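\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{leftmargin=2.3em,label=\textnormal{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\conti}{\mathrm{C}}
\newcommand{\Ecat}{\mathfrak{E}}
\newcommand{\Hcat}{\mathfrak{H}}
\newcommand{\Boot}{\mathcal{B}}
\newcommand{\BE}{\mathcal{B}_{\mathrm{E}}}
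\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\h}{\mathrm{h}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title[Computable classification of C*-algebras over finite spaces]{Computable classification of C*-algebras over finite topological spaces via mapping cones and periodic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that isomorphism of stable, separable, nuclear, purely infinite C*-algebras with finitely many ideals is decidable, with no restriction on the ideal lattice, once the simple subquotients satisfy the UCT and have explicitly given finitely generated K-theory. Indeed, over every finite $T_0$-space $X$, we compute ideal-related bivariant K-theory and its product from presentations of the algebras. This solves the isomorphism problem for the purely infinite C*-algebras of finite higher-rank graphs with finitely many ideals. Moreover, for arbitrary countable K-theory, we obtain a classification by block triangular matrices of square zero after inverting the primes $p$ with $2p\le d(X)+2$, where $d(X)$ is a homological dimension of $X$. Finally, we show that this bound is sharp up to at most one prime, and that the bootstrap category over a finite space need not be algebraic, which answers a question of Bentmann.
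\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two theorems together classify the separable, nuclear, purely infinite, simple C*-algebras in the bootstrap class. By the universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS}, the K-groups of such an algebra determine its KK-equivalence class. By the theorem of Kirchberg and Phillips (see \cite{Phillips}), this class determines the algebra up to stable isomorphism. If the K-groups are finitely generated and known, comparing two algebras is therefore a matter of integer linear algebra. One would like an equally definite answer for algebras with ideals.

The analytic half of the answer is available in full generality. Kirchberg \cite{Kirchberg} classified the separable, nuclear, stable, $\calO_\infty$-stable C*-algebras with primitive ideal space $X$ by their $\KK(X)$-equivalence classes; see Gabe \cite{Gabe} for a complete proof. It remains to recognize when two algebras in the bootstrap class over $X$ are $\KK(X)$-equivalent.

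This topological half has been solved only in special cases, even for finite $X$. After the work of R{\o}rdam \cite{Rordam} and Restorff \cite{Restorff}, Meyer and Nest \cite{MN12} proved a UCT for filtrated K-theory over totally ordered spaces. Bentmann and K\"ohler \cite{BK} showed that this UCT holds precisely over the disjoint unions of accordion spaces. Bentmann and Meyer \cite{BM} added an obstruction class in an $\Ext^2$-group and thereby treated all unique path spaces, as well as graph algebras over any finite space. Invariants with infinitely many coefficient objects that satisfy a UCT are provided by Brown--Adams representability (see \cite{DSS}), but this does not say how to compute or compare them. Algorithms are known for unital graph algebras: Boyle and Steinberg \cite{BS} deduced the decidability of their isomorphism problem from the classification of Eilers, Restorff, Ruiz, and S{\o}rensen \cite{ERRS}.

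Recently, Hashimoto \cite{Hashimoto} used mapping cones to construct reflection functors, which transfer the classification problem between different finite spaces. The long-term goal stated there, which goes back to \cite{MN12}, is a computable K-theoretic invariant that detects $\KK(X)$-equivalence by means of a UCT. We show that a computable classification exists over \emph{every} finite space. We do not obtain it from a UCT; we compute the bivariant groups themselves.

To state the result, we describe its input. We work in the bootstrap category $\BE(X)$ of the ideal-related E-theory of Dadarlat and Meyer \cite{DM}, which is equivalent to its KK-theoretic counterpart. A C*-algebra with a sequence of generators is \emph{effective} if an algorithm lists the strict rational upper bounds for the norms of all polynomials in the generators. For example, the universal C*-algebra of finitely many contractions subject to finitely many rational polynomial relations is effective. A C*-algebra $A$ over $X$ is \emph{described} if it is effective, generators of its ideals $A(U)$ are given, and finitely many generators and relations are given for the ordinary K-groups of each subquotient $A(\{x\})$; see Definition~\ref{def:described}. No maps between K-groups are part of the input. Our first main result is the following.

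\begin{mainthm}[Theorem~\ref{thm:algorithm}]\label{main:algorithm}
There is an algorithm which, given a finite $T_0$-space $X$ and described C*-algebras $A$ and $B$ over $X$ in $\BE(X)$, computes the groups $\E_*(X;A,B)$ and decides whether $A$ and $B$ are $\E(X)$-equivalent.
\end{mainthm}

Call a C*-algebra over $X$ a \emph{UCT Kirchberg algebra over $X$} if it is separable, nuclear, $\calO_\infty$-stable, tight, and belongs to $\BE(X)$. As $X$ varies over the finite spaces, these are exactly the separable, nuclear, purely infinite C*-algebras with finitely many ideals whose simple subquotients satisfy the UCT.

\begin{maincor}[Corollaries~\ref{cor:kirchberg} and~\ref{cor:list}]
Stable isomorphism of described UCT Kirchberg algebras over finite spaces is decidable, and so is isomorphism of unital ones with given unit classes. For every non-empty finite $T_0$-space $X$, an algorithm lists without repetition the isomorphism classes over $X$ of stable UCT Kirchberg algebras whose ideals have finitely generated K-theory, and finds the place of any described one in this list.
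\end{maincor}

Some K-theoretic input is unavoidable, already over a point; see Remark~\ref{rem:input}. For many natural algebras it can itself be computed.

\begin{maincor}[Theorem~\ref{thm:kgraph}]
The K-groups of the C*-algebra of a finite $k$-graph without sources can be computed from the $k$-graph. Among those of these algebras that are purely infinite and have finitely many ideals, isomorphism and stable isomorphism are decidable.
\end{maincor}

For $k=1$, the second assertion is contained in \cite{BS}. For $k\ge3$, we know of no earlier general proof even of the first assertion, since the spectral sequence of Evans \cite{Evans} leaves differentials and extensions undetermined.

The idea of the proof of Theorem~\ref{main:algorithm} is as follows. Starting from a given algebra, we repeatedly take mapping cones of the $*$-homomorphisms defined by unitaries. Every $\E(X)$-class between described algebras is represented by finitely many such steps, and the vanishing of a class is certified by finitely many more; see Proposition~\ref{prop:certificates}. Both kinds of data can be checked in ordinary K-theory. Long exact sequences then yield finite presentations of all morphism groups. What remains is a conjugacy problem for integer matrices, which is decidable by the work of Grunewald and Segal \cite{GS}. Their theorem plays the same role in \cite{BS} and, for homotopy types, in \cite{NW}.

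We next ask when the classification has a purely linear form, without any assumption of finite generation. Let $R\subset\Q$ be a subring. A \emph{periodic complex over $X$} is a countable $\Z/2$-graded free $R$-module $F=\bigoplus_{x\in X}F_x$ with an odd endomorphism $\partial$ such that $\partial^2=0$ and $\partial F_x\subset\bigoplus_{y\ge x}F_y$. Let $d(X)$ be the projective dimension of the incidence ring of $X$ as a bimodule. It is at most the length of the longest chain in $X$, and it is at most $1$ for unique path spaces.

\begin{mainthm}[Theorem~\ref{thm:complexes} and Corollary~\ref{cor:complexes}]\label{main:complexes}
Suppose that every prime $p$ with $2p\le d(X)+2$ is invertible in $R$. Then the isomorphism classes over $X$ of stable UCT Kirchberg algebras $A$ over $X$ such that all $\K_*(A(U))$ are $R$-modules correspond bijectively to the homotopy equivalence classes of periodic complexes over $X$. Under this bijection, the K-theory of each subquotient becomes the homology of the corresponding subquotient complex.
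\end{mainthm}

For $d(X)\le1$, no prime has to be inverted; this is the range covered by \cite{BM}. For $d(X)\le3$, only the prime $2$ has to be inverted. The proof belongs to the circle of ideas of Bousfield \cite{Bousfield}, Franke \cite{Franke}, Barthel, Schlank, and Stapleton \cite{BSS}, and Patchkoria and Pstr\k{a}gowski \cite{PP}, from whom we take the passage to connective covers and their truncations. The sparseness hypothesis of \cite{Franke,PP} fails here, since K-theory has period $2$. We use instead that a certain truncated ring spectrum is a path algebra.

Our last result shows that the small primes are a genuine obstruction.

\begin{mainthm}[Theorem~\ref{thm:nonalgebraic}]\label{main:nonalgebraic}
Let $p$ be a prime that is not invertible in $R$. Then the conclusion of Theorem~\ref{main:complexes} fails for some $X$ with $d(X)\le 2p$. Moreover, there is a finite $T_0$-space $X'$ such that $\BE(X')$ is not an algebraic triangulated category.
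\end{mainthm}

Thus, for a given bound on $d(X)$, at most one of the primes inverted in Theorem~\ref{main:complexes} can be superfluous. Bentmann \cite{Bentmann} proved that $\BE(X)$ has infinite $n$-order for all $n$, as algebraic categories do, and left open whether it is algebraic. Theorem~\ref{main:nonalgebraic} answers this in the negative.

Two questions remain. We do not decide whether the one remaining prime has to be inverted. Also, our algorithm uses unbounded searches, and we give no estimate of its running time.

\section{Bivariant K-theory over finite spaces}\label{sec:prelim}

In this section, we collect the facts about C*-algebras over finite spaces that we need. Throughout the paper, $X$ is a finite $T_0$-space, and our conventions are those of \cite{MN09,Hashimoto}.

\subsection{Bootstrap categories}

We write $x\le y$ if $x$ lies in the closure of $\{y\}$. The open sets are the upward closed sets, and $U_x:=\{y\mid y\ge x\}$. A C*-algebra $A$ over $X$ has ideals $A(U)$ for open $U$ and subquotients $A(U\setminus V)=A(U)/A(V)$ for open $V\subset U$. It is \emph{tight} if $U\mapsto A(U)$ is a bijection onto its set of ideals. For a C*-algebra $D$, let $i_xD$ be $D$ with $i_xD(U)=D$ if $x\in U$ and $i_xD(U)=0$ otherwise. We put $S:=\conti_0((0,1))$ and $SA:=S\otimes A$.

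Let $\Ecat(X)$ be the triangulated category of \cite{DM}, with morphism groups $\E(X;A,B)$. The class of an equivariant $*$-homomorphism $\varphi$ is denoted by $[\varphi]$, and $\varphi$ is called an \emph{equivalence} if $[\varphi]$ is invertible. The bootstrap category $\BE(X)$ consists of those $A$ for which all $A(U)$ lie in the E-theoretic bootstrap class. It is the localizing subcategory generated by the objects $i_x\C$, and
\begin{equation}\label{eq:adjunction}
\E(X;i_xD,B)\simeq\E(D,B(U_x));
\end{equation}
see \cite[Section~4]{DM}. Hence a morphism $A\to B$ in $\BE(X)$ is invertible if and only if it induces isomorphisms $\K_*(A(U_x))\to\K_*(B(U_x))$ for all $x$. The analogue of \eqref{eq:adjunction} holds in $\KK(X)$, so the canonical functor from the bootstrap category $\Boot(X)$ of \cite{MN09} to $\BE(X)$ is an equivalence. A separable nuclear algebra over $X$ belongs to either category if and only if all $A(\{x\})$ satisfy the UCT.

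Since $\calO_\infty$-stability passes to extensions \cite{TW}, a separable, nuclear, purely infinite C*-algebra with finitely many ideals is $\calO_\infty$-stable. We use the following known results.

\begin{thm}[{\cite[Section~5]{MN09}, \cite{Kirchberg}, \cite[Theorem~G]{Gabe}}]\label{thm:kirchberg}
\
\begin{enumerate}
\item Every object of $\BE(X)$ is isomorphic to a stable UCT Kirchberg algebra over $X$.
\item Two stable UCT Kirchberg algebras over $X$ are $X$-equivariantly isomorphic if and only if they are isomorphic in $\BE(X)$.
\item Two unital UCT Kirchberg algebras $A$ and $B$ over $X$ are $X$-equivariantly isomorphic if and only if some isomorphism $A\to B$ in $\BE(X)$ maps $[1_A]\in\K_0(A)$ to $[1_B]\in\K_0(B)$.
\end{enumerate}
\end{thm}

\subsection{Homotopy pullbacks and objects of finite length}

\begin{defn}
For equivariant $*$-homomorphisms $\varphi\colon A\to C$ and $\psi\colon B\to C$, put
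\[
P(\varphi,\psi):=\{(a,b,f)\in A\oplus B\oplus\conti([0,1],C)\mid f(0)=\varphi(a),\ f(1)=\psi(b)\}.
\]
The same formula, applied to $A(U)$, $B(U)$, and $C(U)$, defines its ideals. The projections to $A$ and $B$ are denoted by $\pr_1$ and $\pr_2$. For $B=0$, we obtain the mapping cone $C_\varphi$.
\end{defn}

There is an extension
\begin{equation}\label{eq:pullback}
0\to SC\to P(\varphi,\psi)\to A\oplus B\to0
\end{equation}
over $X$, and $[\varphi][\pr_1]=[\psi][\pr_2]$. The kernel of $\pr_1$ is isomorphic to $C_\psi$. Hence $\pr_1$ is an equivalence whenever $\psi$ is. In the Puppe sequence
\begin{equation}\label{eq:puppe}
\cdots\to SC_\varphi\to SA\to SC\to C_\varphi\to A\to C,
\end{equation}
any two consecutive maps are, up to sign, part of a distinguished triangle. If $F\to D\xrightarrow{g}D'$ is part of a distinguished triangle, we call $F$ a \emph{fibre} of $g$, and $g$ a \emph{cofibre} of $F\to D$.

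\begin{defn}
A \emph{cell} is an object $i_x\C$ or $i_xS$. Zero objects of $\Ecat(X)$ have \emph{length} $0$. An object $F$ has length at most $l+1$ if some morphism from a cell to $F$ has a cofibre $F\to F'$ with $F'$ of length at most $l$.
\end{defn}

By Bott periodicity, suspension preserves length. By the octahedral axiom, the objects of finite length form a triangulated subcategory. We say that $A$ has \emph{finitely generated K-theory} if $\K_*(A(U))$ is finitely generated for all open $U$.

\begin{lem}\label{lem:length}
Every $A\in\BE(X)$ with finitely generated K-theory has finite length.
\end{lem}

\begin{proof}
Number the points so that $x_i<x_j$ implies $i<j$. If all $\K_*(A(U_{x_j}))$ vanish, then $A\simeq0$. Otherwise, we use induction on the largest $j$ for which this group is non-zero. Put $x:=x_j$ and $D:=A(U_x)$. By the UCT, $D$ is E-equivalent to a finite direct sum of copies of $\C$, of $S$, and of cones of their endomorphisms. Hence $i_xD$ has finite length. The inclusion $i_xD\to A$ is the identity at $U_x$, and its domain vanishes at $U_{x_l}$ for $l>j$. Thus its mapping cone has finite length by induction, and so has $A$.
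\end{proof}

\section{Effective C*-algebras}\label{sec:effective}

In this section, we fix the model of computation and prove a two-out-of-three property for the computability of K-theory. We abbreviate ``computably enumerable'' to ``c.e.'' All statements are meant uniformly: one algorithm produces the programs and data in the conclusion from those in the hypothesis. To \emph{search} for an object means to run through a c.e.\ set of candidates, testing a c.e.\ condition on all of them in parallel. A search terminates if a solution exists.

\subsection{Listed groups}

\begin{defn}
A \emph{listed group} is an abelian group $H$ with a surjection from a c.e.\ set of \emph{codes} onto $H$, such that equality in $H$ is a c.e.\ relation on codes and a code of a sum can be computed from codes of the summands. A homomorphism is \emph{computable} if an algorithm realizes it on codes. A \emph{description} of $H$ consists of codes of finitely many generators $h_1,\dots,h_r$ and finitely many generators of the kernel of the resulting map $\Z^r\to H$.
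\end{defn}

Zero, negatives, and inverses of computable isomorphisms are found by search. Given a description, any code can be written as an integer combination of the $h_i$, again by search. Hence a computable homomorphism between described groups is given by an integer matrix that we can find, and we can decide whether it is bijective. The following lemma is a variant of a standard device in computational topology; compare \cite{CKMSVW}.

\begin{lem}\label{lem:five}
Let $H_1\to H_2\xrightarrow{\alpha}H_3\xrightarrow{\gamma}H_4\to H_5$ be an exact sequence of listed groups and computable homomorphisms. From descriptions of $H_1$, $H_2$, $H_4$, and $H_5$, one can compute a description of $H_3$.
\end{lem}

\begin{proof}
Integer linear algebra gives a presentation of the cokernel of $H_1\to H_2$ on the given generators $g_j$ of $H_2$. It also gives generators $k_i$ and defining relations $\sum_ir_{li}k_i=0$ for the kernel of $H_4\to H_5$. Search for $h_i\in H_3$ with $\gamma(h_i)=k_i$, and then for integers $n_{lj}$ with
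\[
\sum_ir_{li}h_i=\sum_jn_{lj}\alpha(g_j).
\]
Both searches terminate by exactness. The elements $\alpha(g_j)$ and $h_i$ generate $H_3$. The displayed relations and those of the cokernel are defining relations.
\end{proof}

\subsection{Presentations of C*-algebras}

The following notions are the c.e.\ presentations and computable maps of Fox \cite{Fox}.

\begin{defn}
Let $A$ be a C*-algebra with a sequence of generators. A \emph{rational point} is a $*$-polynomial in the generators with coefficients in $\Q(\mathrm i)$ and without constant term. We call $A$ \emph{effective} if the set of pairs $(a,r)$, with $a$ a rational point, $r\in\Q$, and $\|a\|<r$, is c.e. An element is a \emph{computable point} if an algorithm produces, for every $k$, a rational point within $2^{-k}$ of it. A $*$-homomorphism is \emph{computable} if it maps the generators to a computable sequence of computable points.
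\end{defn}

The universal C*-algebra of a sequence of contractions subject to a c.e.\ set of $*$-polynomial relations over $\Q(\mathrm i)$ is effective \cite{Fox}. In an effective algebra, the computable points are closed under the algebraic operations, and the relation $\|a\|<r$ is c.e.\ for them as well.

\begin{lem}\label{lem:permanence}
Let $A$, $B$, and $C$ be effective.
\begin{enumerate}
\item The C*-subalgebra $A_0$ generated by a computable sequence of computable points of $A$ is effective. A computable point of $A$ that lies in $A_0$ is a computable point of $A_0$. If $A_0$ is an ideal, then $A/A_0$ is effective.
\item The algebras $A\oplus B$, $\M_m(A)$, $\conti([0,1],A)$, and the unitization $A^+$ are effective.
\item If $\varphi\colon A\to C$ and $\psi\colon B\to C$ are computable, then $P(\varphi,\psi)$ is effective, and the maps in \eqref{eq:pullback} and \eqref{eq:puppe} are computable.
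\end{enumerate}
\end{lem}

\begin{proof}
(1) Rational points of $A_0$ are computable points of $A$, which gives the first assertion. For the second, search for a rational point of $A_0$ within $2^{-k}$. For the third, $\|a+A_0\|<r$ holds if and only if $\|a-a_0\|<r$ for some rational point $a_0$ of $A_0$.

(2) Direct sums are clear. For $b\in\M_m(A)$, put $\|b\|_1:=\sum_{i,j}\|b_{ij}\|$. Since $\|b\|\le\|b\|_1\le m^2\|b\|$, we have
\[
\|a\|=\inf_k\|(a^*a)^k\|_1^{1/2k},
\]
and the strict upper bounds of the right-hand side are c.e. The same argument with $\|\lambda+b\|_1:=|\lambda|+\|b\|$ applies to $A^+$. For $\conti([0,1],A)$, we use the generators $t^ja$, where $j\ge0$ and $a$ is a generator of $A$. A rational point is then a polynomial in $t$ whose coefficients are rational points of $A$. We can compute a Lipschitz constant for it, so its norm is bounded from above, with arbitrary precision, by means of its values at finitely many rational $t$.

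(3) The elements
\[
(a,0,(1-t)\varphi(a)),\qquad(0,b,t\psi(b)),\qquad(0,0,t^j(1-t)c),
\]
for rational points $a,b,c$ and $j\ge1$, span a dense subspace of $P(\varphi,\psi)$. Now apply (1) and (2).
\end{proof}

\subsection{K-theory of effective C*-algebras}

We identify $\K_0(A)$ with $\K_1(SA)$. The next lemma is known in essence from the work of Eagle, Goldbring, McNicholl, and Miller; see \cite{EGMM,EGM}. We include the argument because we use the codes explicitly.

\begin{lem}\label{lem:K1}
For an effective C*-algebra $A$, the group $\K_1(A)$ is listed, the codes being the rational points $a\in\M_m(A)$, $m\ge1$, for which $1+a$ is invertible. Computable $*$-homomorphisms induce computable homomorphisms, and the Bott isomorphism $\K_1(A)\to\K_1(S^2A)$ is computable.
\end{lem}

\begin{proof}
For a computable point $a$, the element $1+a$ is invertible if and only if there is a rational point $b$ such that $(1+a)(1+b)$ and $(1+b)(1+a)$ are at distance less than $1/2$ from $1$. This condition is c.e., and the Neumann series then makes $(1+a)^{-1}$ a computable point. Any rational point $a'$ with
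\[
\|a'-a\|\,\|(1+a)^{-1}\|<1
\]
is a code of the class of $1+a$. Thus we can find a code for every invertible computable point of $1+\M_m(A)$, which proves the assertion about $*$-homomorphisms.

Addition is given by block sums. By compactness of paths, two codes have the same class if and only if, after padding with zeros, they are joined by a finite chain of codes in which consecutive terms satisfy the displayed inequality. This condition is c.e.

Finally, let $q\in\M_2((S^2)^+)$ be the Bott projection and $q_\infty$ its scalar part. The Bott map sends the class of $v=1+a$ to that of the computable point
\[
\bigl(q\otimes v+(1-q)\otimes1\bigr)\bigl(q_\infty\otimes v+(1-q_\infty)\otimes1\bigr)^{-1}.\qedhere
\]
\end{proof}

\begin{defn}\label{def:described}
An effective C*-algebra $A$ is \emph{described} if descriptions of $\K_0(A)$ and $\K_1(A)$ are given. A C*-algebra $A$ over $X$ is \emph{described} if it is effective, each ideal $A(U)$ is given by a computable sequence of computable points that generates it as a C*-algebra, and each of the effective algebras $A(\{x\})=A(U_x)/A(U_x\setminus\{x\})$ is described.
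\end{defn}

By Lemma~\ref{lem:K1}, suspensions and matrix algebras of described algebras are described.

\begin{prop}\label{prop:twoofthree}
Let $0\to I\to A\xrightarrow{\pi}Q\to0$ be an exact sequence of effective C*-algebras and computable $*$-homomorphisms. If two of the three algebras are described, then so is the third.
\end{prop}

\begin{proof}
The canonical map $I\to C_\pi$ is computable and induces isomorphisms in K-theory. Together with \eqref{eq:puppe} and Lemma~\ref{lem:K1}, this shows that all maps in the six-term sequence are computable. Apply Lemma~\ref{lem:five}.
\end{proof}

\begin{cor}\label{cor:closure}
In Definition~\ref{def:described}, it is equivalent to require that all $A(U)$ be described. The described algebras in $\BE(X)$ are closed under finite direct sums, matrix algebras, suspensions, and homotopy pullbacks of computable equivariant $*$-homomorphisms. It is decidable whether a computable equivariant $*$-homomorphism between two of them is an equivalence.
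\end{cor}

\begin{proof}
If $x$ is minimal in an open set $U$, the canonical isomorphism $A(\{x\})\to A(U)/A(U\setminus\{x\})$ is computable. Hence the first assertion follows from Proposition~\ref{prop:twoofthree} by induction on $U$. The second follows by applying Lemma~\ref{lem:permanence} and Proposition~\ref{prop:twoofthree} to \eqref{eq:pullback} at every $U$. For the third, test the induced maps on the groups $\K_*(A(U_x))$.
\end{proof}

\section{Computation of bivariant K-theory}\label{sec:computation}

In this section, we prove Theorem~\ref{main:algorithm} and its corollaries. In Sections~\ref{subsec:cells} and~\ref{subsec:groups}, an \emph{algebra} is a described C*-algebra over $X$ in $\BE(X)$, and a \emph{map} is a computable equivariant $*$-homomorphism.

\subsection{Cell extensions}\label{subsec:cells}

Let $D$ be an algebra, let $x\in X$, and let $a\in\M_m(D(U_x))$ be a code for $\K_1(D(U_x))$. Identify $(0,1)$ with the complement of $1$ in the unit circle. Functional calculus of the unitary $(1+a)|1+a|^{-1}$ defines an equivariant $*$-homomorphism
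\[
\chi_a\colon i_xS\to\M_m(D).
\]
It is computable, because we have upper bounds for $\|(1+a)^{\pm1}\|$ and can approximate the functions involved by polynomials. Under \eqref{eq:adjunction} and stability, $[\chi_a]$ corresponds to the class of $1+a$. Thus every element of $\E(X;i_xS,D)$ is represented by some $\chi_a$.

\begin{defn}
Let $D$ be an algebra, $j\in\{0,1\}$, $x\in X$, and let $a\in\M_m(S^jD(U_x))$ be a code. The composite
\[
\varepsilon\colon S^{j+1}D\to S\M_m(S^jD)\to C_{\chi_a}
\]
of the corner embedding and the inclusion is an \emph{elementary extension} of $D$. We define \emph{cell extensions} of $D$ recursively. The identity of $D$ is one. If $\varepsilon$ is as above and $\iota\colon S^kC_{\chi_a}\to C$ is a cell extension of $C_{\chi_a}$, then
\[
\iota\circ S^k\varepsilon\colon S^{k+j+1}D\to C
\]
is a cell extension of $D$.
\end{defn}

A cell extension is specified by a finite sequence of triples $(j,x,a)$. By Lemma~\ref{lem:K1} and Corollary~\ref{cor:closure}, the cell extensions of $D$ form a c.e.\ family of maps between algebras. The next lemma says that this family is large enough.

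\begin{lem}\label{lem:key}
Let $D$ be an algebra, and let $g\colon D\to D'$ be a morphism in $\BE(X)$, where $D'$ has finitely generated K-theory. Then there are a cell extension $\iota\colon S^kD\to C$ and an isomorphism $\theta\colon C\to S^kD'$ in $\BE(X)$ such that $\theta[\iota]=S^kg$.
\end{lem}

\begin{proof}
A fibre $F$ of $g$ has finite length by Lemma~\ref{lem:length}, and we use induction on this length. If it is $0$, take $\iota=\id$ and $\theta=g$.

Otherwise, choose a cell $P$ and a morphism $P\to F$ with cofibre $F\to F'$, where $F'$ has smaller length. Let $w$ be the composite $P\to F\to D$, and choose $j\in\{0,1\}$ and $x$ with $S^jP=i_xS$. Represent $S^jw$ by some $\chi_a$. By \eqref{eq:puppe}, the elementary extension $\varepsilon\colon S^{j+1}D\to C_{\chi_a}$ is a cofibre of $S^{j+1}w$. The octahedral axiom gives a morphism
\[
g_1\colon C_{\chi_a}\to S^{j+1}D'
\]
with fibre $S^{j+1}F'$ and with $g_1[\varepsilon]=S^{j+1}g$. By induction, $\theta[\iota_1]=S^kg_1$ for a cell extension $\iota_1$ of $C_{\chi_a}$ and an isomorphism $\theta$. Then $\iota:=\iota_1\circ S^k\varepsilon$ satisfies $\theta[\iota]=S^{k+j+1}g$.
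\end{proof}

\begin{prop}\label{prop:certificates}
Let $A$ and $B$ be algebras.
\begin{enumerate}
\item For every $f\in\E(X;A,B)$, there is a cell extension $S^k(A\oplus B)\to C$ whose restrictions $\varphi$ to $S^kA$ and $\psi$ to $S^kB$ have the following properties: $\psi$ is an equivalence, and $S^kf=[\psi]^{-1}[\varphi]$.
\item A map $\varphi\colon A\to B$ satisfies $[\varphi]=0$ if and only if there is a cell extension $S^kC_\varphi\to C$ whose composite with $S^{k+1}B\to S^kC_\varphi$ is an equivalence. In particular, the condition $[\varphi]=0$ is c.e.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem:key} to $(f,\id)\colon A\oplus B\to B$. Then $\theta[\varphi]=S^kf$ and $\theta[\psi]=\id$.

(2) By \eqref{eq:puppe}, we have $[\varphi]=0$ if and only if $SB\to C_\varphi$ has a left inverse in $\Ecat(X)$. A cell extension as in the statement provides a left inverse, since suspension is an autoequivalence. Conversely, Lemma~\ref{lem:key}, applied to a left inverse $C_\varphi\to SB$, provides such a cell extension. The last assertion follows from Corollary~\ref{cor:closure}.
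\end{proof}

\subsection{Computation of morphism groups}\label{subsec:groups}

\begin{defn}
A \emph{fraction} from an algebra $A$ to an algebra $B$ consists of an integer $k\ge0$, an algebra $P$, and maps $s\colon P\to S^kA$ and $\varphi\colon P\to S^kB$ such that $s$ is an equivalence. It \emph{represents} the unique $f\in\E(X;A,B)$ with $S^kf=[\varphi][s]^{-1}$.
\end{defn}

\begin{lem}\label{lem:fractions}
Composites, sums, differences, and suspensions of morphisms can be computed on fractions. The condition that two fractions represent the same morphism is c.e.
\end{lem}

\begin{proof}
We can increase $k$ by suspending $s$ and $\varphi$. Thus we may assume that two given fractions $(s,\varphi)$ and $(s',\varphi')$ have the same $k\ge1$. The pair $(s,\varphi)$, with $k-1$ in place of $k$, represents $Sf$.

If the two morphisms are composable, form $P(\varphi,s')$. Then $\pr_1$ is an equivalence, and $[s']^{-1}[\varphi]=[\pr_2][\pr_1]^{-1}$. Hence $(s\circ\pr_1,\varphi'\circ\pr_2)$ represents the composite.

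If the two morphisms are parallel, form $P(s,s')$. Both projections are equivalences, and $[s\circ\pr_1]=[s'\circ\pr_2]$. We may therefore assume that $s=s'$. Let $h_1$ and $h_2$ be affine homeomorphisms of $(0,1)$ onto $(0,1/2)$ and $(1/2,1)$, with $h_1$ increasing. Let $h_{1*},h_{2*}\colon S\to S$ be the corresponding extensions by zero. They have orthogonal ranges, so
\[
h_{1*}\otimes\varphi+h_{2*}\otimes\varphi'\colon SP\to S^{k+1}B
\]
is a map. Its class is $S[\varphi]+S[\varphi']$ if $h_2$ is increasing and $S[\varphi]-S[\varphi']$ if $h_2$ is decreasing.

Finally, a fraction $(s,\varphi)$ represents $0$ if and only if $[\varphi]=0$. Apply Proposition~\ref{prop:certificates}(2) to the difference of the two fractions.
\end{proof}

\begin{lem}\label{lem:listed}
For algebras $A$ and $B$, the group $\E(X;A,B)$ is listed. Composition and suspension are computable, and a code can be computed from any fraction.
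\end{lem}

\begin{proof}
As codes, we take the cell extensions of $A\oplus B$ whose restriction $\psi$ to the second summand is an equivalence. They form a c.e.\ set by Corollary~\ref{cor:closure}, and they represent all morphisms by Proposition~\ref{prop:certificates}(1). The projections of $P(\varphi,\psi)$ turn a code into a fraction representing the same morphism. By Lemma~\ref{lem:fractions}, equality is c.e., and we can turn a fraction back into a code by search. The same lemma then gives the operations.
\end{proof}

In particular, if two algebras are known to be isomorphic in $\Ecat(X)$, we can search for a pair of mutually inverse morphisms between them. We apply this to $S^2D$ and $D$, and to $\M_m(D)$ and $D$.

\begin{prop}\label{prop:groups}
For algebras $A$ and $B$, one can compute descriptions of the groups $\E(X;S^jA,B)$, $j\ge0$.
\end{prop}

\begin{proof}
Fix $B$, and call an algebra $D$ \emph{solved} once descriptions of $\E(X;S^jD,B)$ can be computed for all $j\ge0$. By the preceding observation, two consecutive values of $j$ suffice, and $D$ is solved as soon as some $\M_m(S^jD)$ is.

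The algebra $i_xS$ is solved. Indeed, $a\mapsto[\chi_a]$ gives computable isomorphisms
\begin{align*}
\K_1(B(U_x))&\simeq\E(X;i_xS,B),\\
\K_1(SB(U_x))&\simeq\E(X;i_xS,SB)\simeq\E(X;Si_xS,S^2B)\simeq\E(X;Si_xS,B).
\end{align*}
Next, let $\chi\colon i_xS\to D'$ be a map such that $C_\chi$ is solved. The functor $\E(X;-,B)$ turns the segment
\[
S^{j+1}C_\chi\to S^{j+1}i_xS\to S^{j+1}D'\to S^jC_\chi\to S^ji_xS
\]
of \eqref{eq:puppe} into an exact sequence of listed groups and computable homomorphisms. By Lemma~\ref{lem:five}, $D'$ is solved. Hence an algebra is solved as soon as the target of one of its elementary extensions is. By induction, the same holds for cell extensions.

By Lemma~\ref{lem:key}, applied to $A\to0$, there is a cell extension $S^kA\to C$ with $C\simeq0$. We can find one by search, since $C\simeq0$ is decidable. Such a $C$ is solved, and therefore so is $A$.
\end{proof}

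\subsection{Application to classification}

We need the following special case of the solution of the orbit problem for arithmetic groups \cite[Algorithm~A]{GS}: \emph{one can decide whether two given finite tuples of integer $r\times r$ matrices are simultaneously conjugate by an element of $\mathrm{GL}_r(\Z)$}.

\begin{lem}\label{lem:isotest}
Let $\mathfrak A$ be a preadditive category with two objects $A$ and $B$. Suppose we are given finite presentations of its four morphism groups, the two identities, and the composites of all generators. Then one can decide whether $A\simeq B$.
\end{lem}

\begin{proof}
Let $\mathfrak T$ be the ideal of torsion morphisms, and compute $N\ge1$ with $N\mathfrak T=0$. Then $\mathfrak T\cap N\mathfrak A=0$, so
\[
\mathfrak A=\mathfrak A/\mathfrak T\times_{\overline{\mathfrak A}}\mathfrak A/N\mathfrak A,
\qquad\text{where }\overline{\mathfrak A}:=\mathfrak A/(\mathfrak T+N\mathfrak A).
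\]
We claim that $A\simeq B$ in $\mathfrak A$ if there are isomorphisms $u\colon A\to B$ in $\mathfrak A/\mathfrak T$ and $v\colon A\to B$ in $\mathfrak A/N\mathfrak A$. A surjection of finite rings is surjective on units. Hence the automorphism $\bar v^{-1}\bar u$ of $A$ in $\overline{\mathfrak A}$ lifts to an automorphism $w$ in $\mathfrak A/N\mathfrak A$. The pair $(u,vw)$ is an isomorphism in $\mathfrak A$, which proves the claim. The converse is clear.

The category $\mathfrak A/N\mathfrak A$ is finite and can be examined directly. Let $\Lambda$ be the direct sum of the morphism groups of $\mathfrak A/\mathfrak T$, regarded as a ring. By the Yoneda lemma, $A\simeq B$ in $\mathfrak A/\mathfrak T$ if and only if the right modules $\id_A\Lambda$ and $\id_B\Lambda$ are isomorphic. Both are free abelian groups of finite rank. They are isomorphic as modules if and only if their ranks agree and the two tuples of matrices by which a $\Z$-basis of $\Lambda$ acts are simultaneously conjugate over $\Z$. This is decidable.
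\end{proof}

\begin{thm}\label{thm:algorithm}
There is an algorithm which, given a finite $T_0$-space $X$ and described C*-algebras $A$ and $B$ over $X$ in $\BE(X)$, does the following.
\begin{enumerate}
\item It computes finite presentations of $\E_*(X;A,B)$, and the composition products between any finite number of such algebras.
\item It decides whether $A\simeq B$ in $\Ecat(X)$.
\item Given $a\in\K_0(A)$ and $b\in\K_0(B)$, it decides whether some isomorphism $A\to B$ in $\Ecat(X)$ maps $a$ to $b$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{prop:groups} together with Lemma~\ref{lem:listed}, and (2) follows by Lemma~\ref{lem:isotest}.

For (3), note that the action of a morphism on $\K_0$ is computable: represent it by a fraction with even $k$ and use Lemma~\ref{lem:K1}. Consider the preadditive category with objects $(A,a)$ and $(B,b)$ in which a morphism $(D,c)\to(D',c')$ is a pair
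\[
(f,m)\in\E(X;D,D')\oplus\Z\qquad\text{with }f_*(c)=mc'.
\]
Its morphism groups are kernels of known homomorphisms between described groups, so Lemma~\ref{lem:isotest} applies. An isomorphism $(f,m)$ has $m=\pm1$, and then $mf$ is an isomorphism that maps $a$ to $b$. Conversely, such an isomorphism $f$ gives the isomorphism $(f,1)$.
\end{proof}

\begin{cor}\label{cor:kirchberg}
It is decidable whether two described UCT Kirchberg algebras over finite $T_0$-spaces are stably isomorphic. If they are unital and the classes of their units are given, it is decidable whether they are isomorphic.
\end{cor}

\begin{proof}
By tightness, a stable isomorphism is equivariant with respect to some homeomorphism between the two spaces. There are only finitely many homeomorphisms. For each of them, apply Theorems~\ref{thm:kirchberg} and~\ref{thm:algorithm}.
\end{proof}

\begin{cor}\label{cor:list}
Given a non-empty finite $T_0$-space $X$, one can compute a sequence $C_0,C_1,\dots$ of described algebras in $\BE(X)$ such that every $A\in\BE(X)$ with finitely generated K-theory is isomorphic to exactly one $C_n$. For described $A$, the index $n$ is computable. The indices correspond bijectively to the isomorphism classes over $X$ of stable UCT Kirchberg algebras with finitely generated K-theory.
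\end{cor}

\begin{proof}
Enumerate the targets of all cell extensions of the zero algebra, together with their suspensions. By Lemma~\ref{lem:key}, applied to $0\to A$, and Bott periodicity, every isomorphism class occurs. There are infinitely many classes, and Theorem~\ref{thm:algorithm} allows us to discard repetitions and to find $n$. The last assertion is Theorem~\ref{thm:kirchberg}.
\end{proof}

\begin{rem}\label{rem:input}
Effective presentations alone do not suffice. Given a Turing machine, list generators of $\calO_\infty\otimes1$ inside $\calO_\infty\otimes\calO_2$, and add generators of $1\otimes\calO_2$ when the machine halts. The algebra generated is an effective unital UCT Kirchberg algebra. It is isomorphic to $\calO_\infty$ if and only if the machine never halts.
\end{rem}

\subsection{Application to higher-rank graphs}

We use the conventions of \cite{KP,RSY}. A $k$-graph is \emph{finite} if it has finitely many paths of each degree. It is then specified by finitely many vertices, edges, and factorization rules. We recall the following facts for a finite $k$-graph $\Lambda$ without sources.

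The algebra $\conti^*(\Lambda)$ is nuclear and satisfies the UCT \cite[Theorem~5.5]{KP}. Its gauge-invariant ideals correspond bijectively to the saturated hereditary sets $H$ of vertices. The ideal $I_H$ is the closed span of the $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)\in H$, and it contains $\conti^*(H\Lambda)$ as a full corner, where $H\Lambda$ consists of the paths with range in $H$ \cite[Theorem~5.2]{RSY}.

\begin{thm}\label{thm:kgraph}
From a finite $k$-graph $\Lambda$ without sources, one can compute descriptions of $\K_0(\conti^*(\Lambda))$ and $\K_1(\conti^*(\Lambda))$. Given two such higher-rank graphs whose C*-algebras are purely infinite and have finitely many ideals, one can decide whether these algebras are isomorphic and whether they are stably isomorphic.
\end{thm}

\begin{proof}
The algebra $\conti^*(\Lambda)$ is effective by its universal property. We describe it by induction on $k$, iterating Pimsner's construction as in \cite{Deaconu}. For $k=0$, it is $\C^{\Lambda^0}$.

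For $k\ge1$, let $\Lambda'$ be the $(k-1)$-graph of paths whose degree has last coordinate $0$. By gauge-invariant uniqueness, $D:=\conti^*(\Lambda')$ is a unital subalgebra of $\conti^*(\Lambda)$. Let $e$ and $f$ run through the edges of the $k$-th colour. Then $\sum_es_es_e^*=1$, and the factorization rules give $s_e^*Ds_f\subset D$. Hence $\mathcal E:=\sum_es_eD$ is a correspondence over $D$ on which $D$ acts injectively by compact operators. Gauge-invariant uniqueness \cite{Katsura} identifies $\calO_{\mathcal E}$ with $\conti^*(\Lambda)$.

The Toeplitz algebra $\mathcal T_{\mathcal E}$ is the universal C*-algebra generated by a unital copy of $D$ and elements $t_e$ subject to
\[
t_e^*t_f=s_e^*s_f,\qquad d\,t_f=\sum_et_e\,(s_e^*d\,s_f),
\]
where $d$ runs through the generators of $D$ and their adjoints. Thus it is effective. The kernel $I$ of $\mathcal T_{\mathcal E}\to\conti^*(\Lambda)$ is the ideal generated by $q:=1-\sum_et_et_e^*$, and $d\mapsto dq$ embeds $D$ as a full corner in $I$. The inclusion $D\to\mathcal T_{\mathcal E}$ induces isomorphisms in K-theory \cite{Pimsner,Katsura}. Since both maps are computable, $I$ and $\mathcal T_{\mathcal E}$ are described. By Proposition~\ref{prop:twoofthree}, so is $\conti^*(\Lambda)$.

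Suppose now that $\conti^*(\Lambda)$ has finitely many ideals. The torus $\mathbb T^k$ is divisible, so it acts trivially on every finite set. Hence all ideals are gauge-invariant, and we can compute the ideal lattice and the primitive ideal space $X$ from $\Lambda$. Each $I_H$ is described and satisfies the UCT, because the same holds for its full corner $\conti^*(H\Lambda)$. If $\conti^*(\Lambda)$ is also purely infinite, it is therefore a described UCT Kirchberg algebra over $X$. The class of its unit is represented by the computable loop $t\mapsto\exp(2\pi\mathrm it)\sum_vs_v$. Now apply Corollary~\ref{cor:kirchberg}.
\end{proof}

\section{Classification by periodic complexes}\label{sec:complexes}

In this section, we prove Theorem~\ref{main:complexes}. We fix a subring $R\subset\Q$, and we make no assumption of finite generation or computability. We use ring spectra and stable $\infty$-categories as in \cite{Lurie}. Modules are right modules, $\map$ denotes mapping spectra, and $\h$ denotes homotopy categories. A spectrum is \emph{$m$-connective} if its homotopy groups vanish below degree $m$.

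\subsection{Setting of complexes and diagrams}

Let $RX$ be the incidence algebra of $X$, whose modules are the functors from $X^{\op}$ to $R$-modules.

\begin{defn}
Let $d(X)$ be the projective dimension of $\Z X$ as a bimodule over itself.
\end{defn}

The normalized bar resolution, whose terms are indexed by the strict chains in $X$, shows that $d(X)$ is at most the length of the longest chain. For a unique path space, $\Z X$ is a path algebra, and so $d(X)\le1$. By tensoring with a bimodule resolution, we see that a left or right $RX$-module which is free over $R$ has projective dimension at most $d(X)$. Submodules of free $R$-modules are free. Hence $RX$ has global dimension at most $d(X)+1$.

\begin{defn}
A \emph{periodic complex over $X$} is a direct sum $F=\bigoplus_{x\in X}F_x$ of countable $\Z/2$-graded free $R$-modules, with an odd endomorphism $\partial$ such that $\partial^2=0$ and $\partial F_x\subset\bigoplus_{y\ge x}F_y$. Chain maps and chain homotopies are required to satisfy the same triangularity condition. Let $\Hcat(X;R)$ be the resulting homotopy category. For open sets $V\subset U$, put
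\[
F(U):=\bigoplus_{x\in U}F_x,\qquad F(U\setminus V):=F(U)/F(V).
\]
Let $\BE(X;R)$ be the full subcategory of those $A\in\BE(X)$ for which all $\K_*(A(U))$ are $R$-modules.
\end{defn}

For a ring spectrum $E$, let $\calD(E)$ be the $\infty$-category of functors $X^{\op}\to\Mod_E$. The free diagram $P_x$ at $x$ has the value $E$ at all $y\le x$ and $0$ elsewhere. These diagrams are compact generators. Thus $\calD(E)$ is the category of modules over a ring spectrum $E[X]$ with homotopy groups $\pi_*E\otimes\Z X$. Let $\calD(E)_{\mathrm c}$ consist of the diagrams with countable homotopy groups. For $M\in\calD(E)$ and open sets $V\subset U$, let $M\langle U,V\rangle$ be the cofibre of
\[
\colim_{x\in V^{\op}}M(x)\to\colim_{x\in U^{\op}}M(x).
\]

We compare two commutative ring spectra with homotopy ring $R[\beta^{\pm1}]$, where $\beta$ has degree $2$. The first is the localization $\KU_R$ of complex K-theory. The second, denoted by $\mathrm{HP}_R$, is the differential graded ring $R[\beta^{\pm1}]$ with zero differential.

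\begin{prop}\label{prop:models}
There are equivalences of triangulated categories
\[
\BE(X;R)\simeq\h\calD(\KU_R)_{\mathrm c},\qquad\Hcat(X;R)\simeq\h\calD(\mathrm{HP}_R)_{\mathrm c}.
\]
They identify $\K_*(A(U\setminus V))$ and $H_*(F(U\setminus V))$ with $\pi_*M\langle U,V\rangle$, naturally in the pair $(U,V)$.
\end{prop}

\begin{proof}
Bentmann \cite[Proposition~4.5]{Bentmann} proved that the diagram of K-theory spectra of the ideals $A(U_x)$ defines a fully faithful triangulated functor $\BE(X)\to\h\calD(\KU)$. It preserves countable coproducts and maps $i_x\C$ to $P_x$. Every diagram with countable homotopy groups is built from countably many suspensions of the $P_x$, so the essential image is $\h\calD(\KU)_{\mathrm c}$. The $\KU_R$-modules form the full subcategory of those $\KU$-modules whose homotopy groups are $R$-modules. This gives the first equivalence.

The category $\h\calD(\mathrm{HP}_R)$ is the derived category of $2$-periodic complexes of $RX$-modules. A periodic complex $F$ over $X$ defines the complex $x\mapsto F(U_x)$ of projective $RX$-modules. Every complex with countable homology has a cofibrant resolution of this form. Since $RX$ has finite global dimension, an acyclic complex of projective modules has projective cycles and is contractible. Hence every $F$ is homotopy equivalent to its cofibrant resolution. This gives the second equivalence.

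For the last assertion, it suffices to treat $V=\emptyset$. The natural map from $M\langle U,\emptyset\rangle$ to the K-theory spectrum of $A(U)$, or to $F(U)$, is an equivalence if $U=\emptyset$ or $U=U_x$. Every other $U$ is a union of two smaller open sets, and both sides have the Mayer--Vietoris property. The assertion follows by induction.
\end{proof}

\subsection{Connective covers}

Let $E$ be $\KU_R$ or $\mathrm{HP}_R$. Put
\[
T:=E\oplus\Sigma E,\qquad\widetilde\Gamma:=\End_E(T),\qquad\Gamma:=\tau_{\ge0}\widetilde\Gamma.
\]
We identify $\Mod_E$ with $\Mod_{\widetilde\Gamma}$ by means of $\map_E(T,-)$. Let $t\in\pi_1\Gamma$ be the class of an equivalence $\Sigma T\to T$ that exchanges the two summands. Then $\pi_*\Gamma$ is the skew polynomial ring
\[
\Pi:=(R\times R)[t],\qquad t\,(r,r')=(r',r)\,t,
\]
and $\pi_*\widetilde\Gamma=\Pi[t^{-1}]$. Thus $\Pi$ is the path algebra of the cyclic quiver with two vertices and two arrows of degree $1$. We regard it as a differential graded $R$-algebra with zero differential.

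\begin{lem}\label{lem:formal}
If $n\ge1$ and $n!$ is invertible in $R$, then there is an equivalence of ring spectra $\tau_{\le2n-1}\Gamma\simeq\Pi/(t^{2n})$ that is the identity on homotopy groups.
\end{lem}

\begin{proof}
Put $e:=\tau_{\ge0}E$ and $\bar e:=\tau_{\le2n-2}e$. Both are commutative ring spectra. The $e$-algebra $\Gamma$ is equivalent to $e^2\oplus\Sigma e^2$ as a module. Hence the $\bar e$-algebra $\overline\Gamma:=\Gamma\otimes_e\bar e$ is the truncation $\tau_{\le2n-1}\Gamma$.

By Serre's theorem, the $i$-th stable stem is finite for $i>0$ and has no $p$-torsion for $i<2p-3$. Every prime that is not invertible in $R$ is at least $n+1$. Hence the localized sphere spectrum $\mathbb S_R$ satisfies $\tau_{\le2n-2}\mathbb S_R=HR$. Truncating the unit $\mathbb S_R\to e$ gives a map $HR\to\bar e$ of commutative ring spectra. Thus $\overline\Gamma$ is an $HR$-algebra, that is, a differential graded $R$-algebra.

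The decomposition of $T$ gives a map $R\times R\to\bar e\times\bar e\to\overline\Gamma$ of $HR$-algebras. Now $\Pi$ is the tensor algebra over $R\times R$ of a projective bimodule placed in degree $1$. The map therefore extends to a map $\Pi\to\overline\Gamma$ that sends $t$ to $t$. On homotopy groups it is the quotient map $\Pi\to\Pi/(t^{2n})$, so it becomes an equivalence after truncation.
\end{proof}

\begin{defn}
For a connective ring spectrum $G$, let $\calN(G)$ be the $\infty$-category of connective $G$-modules $N$ such that $N\otimes_G\pi_0G$ is concentrated in degree $0$.
\end{defn}

For such a module, we have $N\otimes_G\pi_0G=\pi_0N$.

\begin{lem}\label{lem:cover}
The functor $\nu:=\tau_{\ge0}\map_E(T,-)$ is an equivalence $\Mod_E\to\calN(\Gamma)$. Applied pointwise, it gives an equivalence $\calD(E)\to\calN(\Gamma[X])$.
\end{lem}

\begin{proof}
As a functor to connective $\Gamma$-modules, $\nu$ has the left adjoint $L:=-\otimes_\Gamma\widetilde\Gamma$. Since $\Pi[t^{-1}]$ is flat over $\Pi$, we have $\pi_*LN=(\pi_*N)[t^{-1}]$. Hence the counit is an equivalence. The unit is an equivalence at $N$ if and only if $t\colon\pi_iN\to\pi_{i+1}N$ is bijective for all $i\ge0$. By the cofibre sequence
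\begin{equation}\label{eq:modt}
\Sigma N\xrightarrow{\ t\ }N\to N\otimes_\Gamma\pi_0\Gamma,
\end{equation}
this means that $N\in\calN(\Gamma)$.
\end{proof}

\subsection{Lifting of modules}

The following lemma is elementary obstruction theory. We prove it because the exact range matters.

\begin{lem}\label{lem:lifting}
Let $G\to G'$ be a map of connective ring spectra whose fibre $J$ is $c$-connective, where $c\ge1$. Suppose that $\Lambda:=\pi_0G=\pi_0G'$ has global dimension at most $\ell$, and that $\ell\le c$. Then the functor
\[
-\otimes_GG'\colon\h\calN(G)\to\h\calN(G')
\]
is full and essentially surjective, and its kernel on morphisms has square zero. If $\ell<c$, it is an equivalence.
\end{lem}

\begin{proof}
Let $N\in\calN(G)$. For a $\Lambda$-module $W$, we have
\[
\pi_j\map_G(N,\Sigma^iW)=\Ext^{i-j}_\Lambda(\pi_0N,W),
\]
so this mapping spectrum is $(i-\ell)$-connective. By the Postnikov tower of $L$, it follows that
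\begin{equation}\label{eq:vanishing}
[N,L]=0\qquad\text{for every $(\ell+1)$-connective module $L$}.
\end{equation}
The same holds over $G'$.

For $N,N'\in\calN(G)$, there is an exact sequence
\[
[N,N'\otimes_GJ]\to[N,N']\to[N\otimes_GG',N'\otimes_GG']\to[N,\Sigma N'\otimes_GJ].
\]
By \eqref{eq:vanishing}, the last group is zero, and so is the first if $\ell<c$. A composite $N\to N'\to N''$ of two morphisms in the kernel factors through $N''\otimes_GJ\otimes_GJ$. This module is $2c$-connective, so the composite is zero.

It remains to lift a given $N\in\calN(G')$. Put $N_{-1}:=0$. For $0\le i<\ell$, we inductively choose a free module $Q_i$, a cofibre sequence
\begin{equation}\label{eq:attach}
\Sigma^{i-1}Q_i\to N_{i-1}\to N_i,
\end{equation}
and a map $N_i\to N$ with $(i+1)$-connective cofibre. Let $\Sigma^\ell Q_\ell$ be the cofibre of $N_{\ell-1}\to N$. Then $Q_\ell$ is connective. For every connective $L$, the sequence
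\[
[N_{\ell-1},\Sigma^\ell L]\to[Q_\ell,\Sigma L]\to[N,\Sigma^{\ell+1}L]
\]
is exact. Its first term vanishes because the cells of $N_{\ell-1}$ have dimension less than $\ell$, and its last term vanishes by \eqref{eq:vanishing}. Thus $Q_\ell$ is projective, and \eqref{eq:attach} also holds for $i=\ell$ with $N_\ell:=N$.

Projective modules over a connective ring spectrum correspond to projective modules over its $\pi_0$ \cite[Section~7.2.2]{Lurie}. Hence each $Q_i$ lifts to a projective $G$-module $\widetilde Q_i$. Suppose that $N_{i-1}$ has been lifted to a connective $G$-module $\widetilde N_{i-1}$. The obstruction to lifting the first map in \eqref{eq:attach} lies in
\[
[\Sigma^{i-1}\widetilde Q_i,\Sigma\widetilde N_{i-1}\otimes_GJ],
\]
which is zero because $i\le c$. Thus $N_i$ lifts. The resulting lift of $N$ has the same reduction to $\Lambda$ as $N$, so it belongs to $\calN(G)$.
\end{proof}

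\subsection{Application to classification}

\begin{thm}\label{thm:complexes}
Let $n\ge1$ be such that $d(X)<2n$ and $n!$ is invertible in $R$. Then there are an ideal $\mathfrak I$ of $\Hcat(X;R)$ with $\mathfrak I^2=0$ and an additive functor
\[
\Ch\colon\BE(X;R)\to\Hcat(X;R)/\mathfrak I
\]
which is full and essentially surjective and whose kernel on morphisms has square zero. For open sets $V\subset U$, there are isomorphisms
\[
\K_*(A(U\setminus V))\simeq H_*\bigl(\Ch(A)(U\setminus V)\bigr),
\]
natural in $A$ and in $(U,V)$. If $d(X)<2n-1$, then $\mathfrak I=0$ and $\Ch$ is an equivalence of additive categories.
\end{thm}

\begin{proof}
Put $d:=d(X)$ and $\overline\Pi:=\Pi/(t^{2n})$. For each of the two choices of $E$, Lemma~\ref{lem:formal} gives a map $\Gamma[X]\to\overline\Pi[X]$ with $2n$-connective fibre. The ring $\pi_0\Gamma[X]=RX\times RX$ has global dimension at most $d+1\le2n$. By Lemmas~\ref{lem:cover} and~\ref{lem:lifting}, the functor
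\[
\Phi_E\colon\h\calD(E)\to\h\calN(\overline\Pi[X]),\qquad M\mapsto\nu M\otimes_\Gamma\overline\Pi,
\]
is full and essentially surjective, and its kernel has square zero. It is an equivalence if $d+1<2n$.

The target does not depend on $E$. Moreover, $\pi_0\Phi_E(M)=\pi_0M\oplus\pi_1M$, so $\Phi_E$ preserves and reflects countability. We restrict to the countable objects and use Proposition~\ref{prop:models}. Let $\mathfrak I$ be the kernel of $\Phi_{\mathrm{HP}_R}$. Then $\Phi_{\mathrm{HP}_R}$ induces an equivalence from $\Hcat(X;R)/\mathfrak I$ to the countable part of the target. We define $\Ch$ as the composite of $\Phi_{\KU_R}$ with an inverse of this equivalence.

It remains to recover the $\Z/2$-graded group $\pi_*M\langle U,V\rangle$ from $\Phi_E(M)$, in a way that is natural and independent of $E$. Consider the connective $\Gamma$-module $N:=(\nu M)\langle U,V\rangle$. Base change commutes with colimits, so
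\begin{gather*}
LN=\map_E(T,M\langle U,V\rangle),\qquad N\otimes_\Gamma\overline\Pi=\Phi_E(M)\langle U,V\rangle,\\
\pi_i(N\otimes_\Gamma\pi_0\Gamma)=\Tor_i^{RX}(\pi_0\nu M,R_{U\setminus V}).
\end{gather*}
Here $R_{U\setminus V}$ is the left $RX$-module with value $R$ on $U\setminus V$ and $0$ elsewhere. It is free over $R$, so the $\Tor$-groups vanish for $i>d$. By \eqref{eq:modt}, the map $t\colon\pi_iN\to\pi_{i+1}N$ is bijective for $i\ge d$. Hence $\pi_dN=\pi_dLN$. The fibre of $N\to N\otimes_\Gamma\overline\Pi$ is $2n$-connective, and $d<2n$. We obtain
\[
\pi_0M\langle U,V\rangle\oplus\pi_1M\langle U,V\rangle=\pi_0LN\xrightarrow[\simeq]{\ t^d\ }\pi_dLN\simeq\pi_dN\simeq\pi_d\bigl(\Phi_E(M)\langle U,V\rangle\bigr).
\]
The two summands are recovered from the two idempotents of $R\times R$, which are exchanged $d$ times for either choice of $E$. This completes the proof.
\end{proof}

\begin{cor}\label{cor:complexes}
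Suppose that every prime $p$ with $2p\le d(X)+2$ is invertible in $R$. Then $\Ch$ induces a bijection from the isomorphism classes over $X$ of stable UCT Kirchberg algebras in $\BE(X;R)$ onto the homotopy equivalence classes of periodic complexes over $X$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:complexes} with $n:=\lfloor d(X)/2\rfloor+1$. A full and essentially surjective additive functor whose kernel has square zero induces a bijection on isomorphism classes. This applies both to $\Ch$ and to the quotient functor $\Hcat(X;R)\to\Hcat(X;R)/\mathfrak I$. Now use Theorem~\ref{thm:kirchberg}.
\end{proof}

\section{Failure of algebraicity at small primes}\label{sec:failure}

In this section, we prove Theorem~\ref{main:nonalgebraic}. We fix a subring $R\subset\Q$ and a prime $p$ that is not invertible in $R$.

Let $Z$ be a finite simplicial complex of dimension $2p$ that is homotopy equivalent to the $2p$-skeleton of the standard cell structure on the infinite lens space $B\Z/p$. Its non-zero reduced integral homology and cohomology groups are
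\[
H_{2j-1}(Z)\simeq\Z/p\simeq H^{2j}(Z),\qquad1\le j\le p.
\]
By the classical computation of the K-theory of lens spaces (see \cite{Kambe}), we have $\K^1(Z)=0$ and
\[
\widetilde\K{}^0(Z)\simeq\Z[\zeta]/(\zeta-1)^p,\qquad\zeta:=\exp(2\pi\mathrm i/p).
\]
For $p=2$, this is the isomorphism $\widetilde\K{}^0(\mathbb{RP}^4)\simeq\Z/4$. Since $p$ is a unit multiple of $(\zeta-1)^{p-1}$, the group $\widetilde\K{}^0(Z)$ contains an element of order $p^2$. By the UCT, so does the K-homology group $\K_1(Z)$.

Let $X$ be the partially ordered set of simplices of $Z$. Its order complex is homeomorphic to $Z$, and $d(X)\le2p$. Let $X'$ be obtained from $X$ by adding a least element $\bot$ and a greatest element $\top$.

Recall that a triangulated category is \emph{algebraic} if it is the stable category of a Frobenius category. Equivalently, it is the homotopy category of a pretriangulated differential graded category \cite{Keller}. It is then the homotopy category of a stable $\infty$-category whose mapping spectra are $H\Z$-modules.

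\begin{thm}\label{thm:nonalgebraic}
\
\begin{enumerate}
\item There is a stable UCT Kirchberg algebra $A\in\BE(X;R)$ such that no periodic complex $F$ over $X$ admits isomorphisms $H_*(F(U))\simeq\K_*(A(U))$ that are natural in the open set $U$.
\item The triangulated category $\BE(X';R)$ is not algebraic. In particular, $\BE(X')$ is not algebraic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition~\ref{prop:models} and Theorem~\ref{thm:kirchberg}, we can choose $A$ corresponding to the constant diagram $\KU_R$. Then $\K_1(A(X))=\K_1(Z)\otimes R$ contains an element of order $p^2$.

Suppose that $F$ is as in the statement, and let $M\in\calD(\mathrm{HP}_R)$ be the corresponding diagram. Its homotopy groups form the constant diagram $R[\beta^{\pm1}]$. The spectral sequence
\[
H^s(Z;\pi_jM)\Longrightarrow\pi_{j-s}\lim M
\]
is concentrated in even $s$ and even $j$, so it collapses. Hence the generator of $H^0(Z;\pi_0M)$ comes from a map from the constant diagram $\mathrm{HP}_R$ to $M$. This map is an equivalence. It follows that
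\[
H_1(F(X))\simeq\bigoplus_jH_{2j-1}(Z;R),
\]
which is annihilated by $p$. This is a contradiction.

(2) By Proposition~\ref{prop:models} for $X'$, the category $\mathfrak T:=\BE(X';R)$ contains the free diagrams $P_x$ for $x\in X'$, with canonical morphisms $u_x\colon P_x\to P_\top$. The graded group $\mathfrak T_*(P_x,P_y)$ is $R[\beta^{\pm1}]$ if $x\le y$ and $0$ otherwise. For $x\le y$, composition with $u_y$ and with $u_x$ gives isomorphisms
\begin{equation}\label{eq:homs}
\mathfrak T_*(P_x,P_y)\xrightarrow{\simeq}\mathfrak T_*(P_x,P_\top)\xleftarrow{\simeq}\mathfrak T_*(P_\top,P_\top).
\end{equation}

Let $\mathcal C$ be any stable $\infty$-category with a triangulated equivalence $\h\mathcal C\simeq\mathfrak T$, and put $G:=\map_{\mathcal C}(P_\top,P_\top)$. We claim that the cohomology group $G^0(Z)$ depends only on $\mathfrak T$.

In the slice $\infty$-category $\mathcal C_{/P_\top}$, the mapping space from $u_x$ to $u_y$ is contractible if $x\le y$, by \eqref{eq:homs}. Otherwise it is empty, because $u_x\ne0$. Hence the objects $u_x$ span a full subcategory equivalent to $X'$, and $x\mapsto P_x$ lifts to a functor $X'\to\mathcal C$. Put
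\[
Q:=\colim_{x\ne\top}P_x,
\]
and let $C$ be a cone of $u_\bot$.

For $z\ne\top$, the diagram $x\mapsto\map(P_z,P_x)$ on $X'\setminus\{\top\}$ is left Kan extended from $z$, by \eqref{eq:homs}. Thus $Q\to P_\top$ induces an equivalence on $\map(P_z,-)$. Hence $Q$ represents the restriction of $\mathfrak T(-,P_\top)$ to the triangulated subcategory generated by the $P_z$ with $z\ne\top$. So $Q$, like $C$, is determined up to isomorphism by $\mathfrak T$.

The spectrum $\map(P_\bot,C)$ is zero. For $x\in X$, the natural maps
\[
G\to\map(P_x,P_\top)\to\map(P_x,C)
\]
are equivalences. Thus the diagram $x\mapsto\map(P_x,C)$ on $(X'\setminus\{\top\})^{\op}$ is the right Kan extension of the constant diagram $G$ on $X^{\op}$. Taking its limit gives
\[
\mathfrak T(Q,C)\simeq G^0(Z),
\]
which proves the claim.

For the model of Proposition~\ref{prop:models}, we have $G=\KU_R$, so $\mathfrak T(Q,C)$ contains an element of order $p^2$. If $\mathfrak T$ were algebraic, we could choose $\mathcal C$ such that $G$ is an $H\Z$-module. Then $G\simeq\prod_j\Sigma^{2j}HR$, and
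\[
\mathfrak T(Q,C)\simeq\bigoplus_jH^{2j}(Z;R)\simeq R\oplus(\Z/p)^p.
\]
This group has no element of order $p^2$, a contradiction. The last assertion is the case $R=\Z$.
\end{proof}

\end{document}
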